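\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\uh}{\underline{\mathtt{h}}}
\newcommand{\QWP}{{}^QW^P}
\newcommand{\QAP}{{}^Q\!A^P}
\newcommand{\QGP}{{}^Q\mathcal{G}^P}
\newcommand{\QOP}{{}^Q\mathcal{O}^P}
\newcommand{\EG}{{}^Q\widetilde{\mathcal{G}}^P}
\newcommand{\EO}{{}^Q\widetilde{\mathcal{O}}^P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
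\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Equivariant cobordism and extended double moment graphs]{Equivariant cobordism of products of flag varieties and extended double moment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devyatov, Lanini and Zainoulline described the Weyl group invariants in the torus-equivariant oriented cohomology of $G/Q\times G/P$ by a sheaf on a double moment graph, provided that this graph is closed. We describe the $G$-equivariant cohomology itself, with no closedness assumption and with no primes inverted. For algebraic cobordism and every split reductive $G$ it is cut out by explicit congruences between characteristic classes of Levi subgroups. For groups of type $A$ and for $Sp_{2n}$, $SO_n$, $Spin_n$ and $G_2$ it is the ring of global sections of a sheaf on a graph whose edges are graded nilpotent orbits. For $PGL_n$ both descriptions hold for every formal group law, in particular for integral Chow rings, while for $Spin_{11}$ they fail for Chow rings. We also show that closedness is necessary in the original theorem.
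\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theorem of Goresky, Kottwitz and MacPherson \cite{GKM} presents the equivariant cohomology of a suitable variety with a torus action as a ring of tuples, indexed by the fixed points and subject to one congruence for each invariant curve. Braden and MacPherson \cite{BMP} viewed these tuples as sections of a sheaf on the \emph{moment graph}. For flag varieties, Calm\`es, Zainoulline and Zhong \cite{CZZ1,CZZ2} carried the presentation over to oriented cohomology theories. For non-abelian groups there is a theory with real coefficients due to Goertsches and Mare \cite{GM}. There is also a general criterion of Harada, Henriques and Holm \cite{HHH}, which assumes that certain Euler classes are coprime non-zero-divisors.

Let $G$ be a split reductive group over a field of characteristic zero, with split maximal torus $T$ and Weyl group $W$. Let $P$ and $Q$ be standard parabolic subgroups, and put $X=G/Q\times G/P$. Let $\hh=\Omega\otimes_\LL R$ be the oriented theory of a formal group law $F$ over a ring $R$. Devyatov, Lanini and Zainoulline introduced the \emph{double moment graph} $\QGP$, whose vertices are the $G$-orbits in $X$, and a structure sheaf $\QOP$ on it. Their main theorem \cite[Theorem~6.8]{DLZ} identifies $\hh_T(X)^W$ with a subring $\QAP$ of $\Gamma(\QOP)$, and shows that the two rings are equal when the graph is \emph{closed}. This condition always holds in type $A$ but often fails in other types. Moreover, $\hh_T(X)^W$ serves as a substitute for $\hh_G(X)$, and at the torsion primes of $G$ the two rings differ in general.

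We describe $\hh_G(X)$ itself, for all $P$ and $Q$. Let $L_u$ be the Levi factor of the stabilizer of a point in the orbit $u$. Suppose that $F$ is \emph{Landweber regular} (Definition~\ref{dfn:reg}). This covers algebraic cobordism, all Landweber exact theories and the Morava $K$-theories. Alternatively, suppose that $G=PGL_n$ and that $F$ is arbitrary. By our main result (Theorem~\ref{thm:main}), the restriction map
\[
\hh_G(X)\longrightarrow \bigoplus_u \hh_{L_u}(pt)
\]
is injective, and its image has the following descriptions.
\begin{itemize}
\item[(A)] In all cases it is cut out by the congruences \eqref{eq:pencil}. There is one congruence for each vertex $u$ and each class of outgoing roots that are proportional on the connected center of $L_u$.
\item[(B)] It is the ring of global sections of a structure sheaf $\EO$ on the \emph{extended double moment graph} if $G$ is of type $A$ or is one of $Sp_{2n}$, $SO_n$, $Spin_n$, $G_2$. The same holds for every almost simple $G$ if $2$ is invertible in $R$.
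\end{itemize}
Neither description involves closedness or a choice of labels. Since (A) applies to the universal theory, it determines $\hh_G(X)$ for every $G$ and every $F$ by a completed change of coefficients (Corollary~\ref{cor:base}).

Three further results show the limits of such descriptions. For $Spin_{11}$ and integral Chow rings the restriction map is not injective, so a hypothesis on $F$ is needed (Example~\ref{ex:spin}). For $PGL_4$ no sheaf with these stalks on the original graph gives the right answer, although that graph is closed (Example~\ref{ex:pgl4}). Finally, the equality $\QAP=\Gamma(\QOP)$ of \cite{DLZ} holds \emph{only} for closed graphs (Proposition~\ref{prop:closed}). We do not know whether (B) holds for cobordism at the prime $2$ for the remaining simple groups. For them we have only (A) in general.

The group $\hh_G(X)$ is a group of morphisms in the category $\mathfrak M_G$ of equivariant motives, which controls the motivic decompositions of versal flag varieties \cite[\S4]{CNZ}. We express composition in $\mathfrak M_G$ through the components at the vertices (Proposition~\ref{prop:corr}). This gives the analogue for $\mathfrak M_G$ of the description of $W$-invariant motives of type $A$ in \cite[\S7]{DLZ} (Corollary~\ref{cor:mot}).

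The rings $\hh_{L_u}(pt)$ are not known in general and have zero divisors, so the difficulty lies in controlling Euler classes. Our tool is a version of the Atiyah--Bott lemma \cite[Proposition~13.4]{AB} for algebraic cobordism. Its topological counterpart for Landweber exact theories is due to Pomerleano and Teleman \cite[Lemma~3.1, Proposition~3.4]{PT}. The finiteness of the cobordism of finite complexes is not available in the algebraic setting, and we replace it by a theorem of Vishik \cite{Vi}. The induction over orbits follows the pattern of \cite{HHH}, and the detection of classes on stabilizers is the idea behind the restriction equations of \cite{FR}.

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:euler} treats Euler classes. Section~\ref{sec:prod} applies these results to the orbits in $X$. Section~\ref{sec:graph} introduces the extended graph, its sheaf and the congruences. Section~\ref{sec:glob} contains the main theorem and the counterexamples, and Section~\ref{sec:mot} deals with motives. One technical statement on cobordism modules is proved in the appendix.

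\section{Preliminaries}\label{sec:prel}

\paragraph{\it Formal group laws.}
Let $F$ be a one-dimensional commutative formal group law over a commutative ring $R$, so that $R$ is an algebra over the Lazard ring $\LL$. We write $[m](t)$ for its $m$-series. Given a prime $p$, let $v_n\in\LL$ be the coefficient of $t^{p^n}$ in the universal $p$-series, and let $I_n=(v_0,\ldots,v_{n-1})$. Thus $v_0=p$, $I_0=0$, and $[p](t)=v_nt^{p^n}+(\text{higher terms})$ modulo $I_n$.

\begin{dfn}\label{dfn:reg}
We call $F$ \emph{Landweber regular} if for every prime $p$ there is $n\ge0$ such that $I_nR=0$ and $v_l$ acts injectively on $R/I_lR$ for all $l\ge n$.
\end{dfn}

\begin{ex}
The case where $n=0$ for all $p$ is Landweber exactness. It includes the universal law, the Brown--Peterson law and the multiplicative periodic law. The laws of $\Omega/p$ and of the Morava $K$-theories over $\FF_p[v_n^{\pm1}]$ are Landweber regular as well. The additive law over $\Z$ is not.
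\end{ex}

\paragraph{\it Equivariant cohomology.}
The base field $k$ has characteristic $0$, and $\hh=\Omega\otimes_\LL R$, where $\Omega$ is algebraic cobordism \cite{LM}. Embed $G$ in some $GL_r$, and let $U_i$ be the variety of $r\times(r+i)$ matrices of rank $r$. Let $H\subseteq G$ be a closed subgroup, and let $Y$ be a smooth $H$-variety with a linearized ample line bundle. Put
\[
Y^{(i)}=(Y\times U_i)/H,\qquad \uh_H(Y)=\big(\hh(Y^{(i)})\big)_i,\qquad \hh_H(Y)=\varprojlim_i\hh(Y^{(i)}).
\]
The limit is the equivariant cohomology of \cite{HML}. By homotopy invariance and localization, the tower $\uh_H(Y)$ has surjective transition maps. We write $S_H=\hh_H(pt)$, and $\int_Y\colon\hh_H(Y)\to S_H$ for the push-forward when $Y$ is projective. We use two standard facts.
\begin{itemize}
\item[(E1)] We have $\uh_G(G\times^HY)=\uh_H(Y)$. If $H=H_0\ltimes H_1$ with $H_1$ unipotent, then $\uh_H(Y)=\uh_{H_0}(Y)$ by homotopy invariance.
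\item[(E2)] Let $U$ be open in a vector bundle over $B$. Then $\hh(B)\to\hh(U)$ is an isomorphism once the codimension of the complement of $U$ exceeds a bound depending only on $B$ \cite[Proposition~15]{HML}.
\end{itemize}

\paragraph{\it Towers.}
Inverse limits need not preserve exact sequences, so we keep track of the towers. A map of towers is \emph{pro-injective} if for each $i$ there is $j\ge i$ such that its kernel at level $j$ maps to zero at level $i$. Such maps are closed under composition and are injective on limits. We write $e(E)$ for the top Chern class of an equivariant vector bundle $E$ on $Y$. We call $e(E)$ \emph{pro-regular} if multiplication by it is pro-injective on $\uh_H(Y)$.

\begin{lem}\label{lem:strat}
Let $\iota\colon Z\hookrightarrow Y$ be a smooth closed $H$-stable subvariety whose normal bundle has a pro-regular Euler class. Then the sequence
\[
0\to\hh_H(Z)\xrightarrow{\iota_*}\hh_H(Y)\to\hh_H(Y\setminus Z)\to0
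\]
is exact, and the restriction $\uh_H(Y)\to\uh_H(Z)\oplus\uh_H(Y\setminus Z)$ is pro-injective.
\end{lem}

\begin{proof}
Let $K_i$ be the kernel of the surjection $\hh(Y^{(i)})\to\hh((Y\setminus Z)^{(i)})$. By localization, $\iota_*\colon\hh(Z^{(i)})\to K_i$ is onto. The composite $\iota^*\iota_*$ is multiplication by the Euler class. Hence both $\iota_*$ and the restriction of $\iota^*$ to $(K_i)$ are pro-injective. The latter fact is the second assertion. The former gives $\hh_H(Z)\simeq\varprojlim K_i$. The transition maps of $(K_i)$ are surjective, so the sequence is also exact on the right.
\end{proof}

\section{Euler classes}\label{sec:euler}

\paragraph{\it The Atiyah--Bott lemma.}
Call an $R$-module $A$ \emph{tame} if, for every integer $m\ne0$, multiplication by $[m](t)$ is pro-injective on the tower $(A[t]/t^n)_n$. The following statement is proved in the appendix.

\begin{prop}\label{prop:tame}
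Let $F$ be Landweber regular, and let $Y$ be an $H$-stable open subset of a representation of $H$. Then every $\hh(Y^{(i)})$ is tame.
\end{prop}

In the next proof we use the coaction of a central subgroup, as in \cite{BH}.

\begin{prop}\label{prop:AB}
Let $Y$ be an $H$-stable open subset of a representation of $H$. Let $\nu\colon\Gm\to H$ be a central cocharacter acting trivially on $Y$, and let $V$ be an $H$-module on which $\nu$ has a single weight $m\ne0$. If $F$ is Landweber regular, or if $m=\pm1$, then $e(V)$ is pro-regular on $\uh_H(Y)$.
\end{prop}

\begin{proof}
Fix $i$ and put $A=\hh(Y^{(i)})$. If $\xi_1,\ldots,\xi_d$ are the Chern roots of $V$, set
\[
\tilde e=\prod_l F(\xi_l,[m](t))=[m](t)^d+g\in A[[t]].
\]
The coefficients of $g$ lie in the nilpotent ideal generated by the Chern classes of $V$. Hence $\tilde e$ divides a power of $[m](t)$. Multiplication by $[m](t)$ is pro-injective on $(A[t]/t^n)_n$, either by Proposition~\ref{prop:tame} or because $[\pm1](t)$ is a unit times $t$. So we can choose $n$ such that every $f\in A[t]/t^n$ with $\tilde ef=0$ has zero constant term.

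For $j\ge i$ let $H\times\Gm$ act on $Y\times U_i\times(\mathbb A^n\setminus0)\times U_j$ by
\[
(h,z)\cdot(y,w,a,w')=(hy,hw,za,h\nu(z)w').
\]
The quotient $B$ is open in a vector bundle over $Y^{(i)}\times\mathbb P^{n-1}$. By (E2), $\hh(B)=A[t]/t^n$ for large $j$, where $t$ is the Chern class of the standard character of $\Gm$. Since $\nu$ acts trivially on $Y$, the projection to $(y,w')$ induces a morphism $B\to Y^{(j)}$. We get a ring homomorphism
\[
\Delta\colon\hh(Y^{(j)})\to A[t]/t^n\quad\text{with}\quad\Delta(e(V))=\tilde e.
\]
Restricting to a fixed $a$ and to $w'=w$, we see that $\Delta$ is the transition map modulo $t$. If $e(V)c=0$ in $\hh(Y^{(j)})$, then $\tilde e\Delta(c)=0$, and therefore $c$ maps to zero in $A$.
\end{proof}

\paragraph{\it Levi subgroups.}
Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] Either $F$ is Landweber regular, or $G$ has connected center and all its simple factors are of type $A$.
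\end{itemize}
By a Levi subgroup we mean the centralizer $M$ of a subtorus of $T$. Condition (H) passes from $G$ to $M$. The connected center $Z_M$ of $M$ decomposes the Lie algebra as $\g=\m\oplus\bigoplus_\chi\g_\chi$. We call the non-zero weights $\chi$ the \emph{$M$-roots}.

In the second case of (H), every cocharacter of the adjoint torus lifts to $T$. In each factor $PGL_n$ of the adjoint group, $M$ is the stabilizer of a decomposition $k^n=\bigoplus_aE_a$, and the $\g_\chi$ are the spaces $\Hom(E_a,E_b)$ with $a\ne b$.

\begin{lem}\label{lem:coprime}
Assume {\rm(H)}. Let $\ell_1,\ldots,\ell_s$ be distinct lines in $Z_M^*\otimes\Q$, and let $V_j$ be a sum of spaces $\g_\chi$ for $M$-roots $\chi\in\ell_j$. Then $e(V_j)$ is pro-regular on $\uh_M(pt)$, and it is a non-zero-divisor on $S_M/e(V_l)S_M$ for $l\ne j$. Consequently, an element of $S_M$ divisible by each $e(V_j)$ is divisible by their product.
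\end{lem}

\begin{proof}
Let $\chi$ be an $M$-root. Let $\ell$ be either zero or a line which is spanned by an $M$-root and does not contain $\chi$. There is a cocharacter $\nu$ of $Z_M$ with $\langle\ell,\nu\rangle=0$ and $\langle\chi,\nu\rangle\ne0$. In the second case of (H) we can achieve $\langle\chi,\nu\rangle=\pm1$: lift the cocharacter which scales one summand $E_a$ involved in $\chi$ but not in $\ell$.

By Proposition~\ref{prop:AB}, $e(V_j)$ is therefore pro-regular on $\uh_M(pt)$ and on $\uh_M(V_l\setminus0)$ for $l\ne j$. Lemma~\ref{lem:strat}, applied to $0\in V_l$, gives
\begin{equation}\label{eq:sphere}
\hh_M(V_l\setminus0)=S_M/e(V_l)S_M,
\end{equation}
and the remaining assertions follow.
\end{proof}

The first assertion of the next lemma is classical \cite{Vin}.

\begin{lem}\label{lem:detect}
Let $V=\g_\chi$ for an $M$-root $\chi$. Then $M$ has finitely many geometric orbits in $V$, and each contains a $k$-point. Assume {\rm(H)}. If $c\in S_M$ pulls back to zero in $\hh_M(O)$ for every non-zero orbit $O\subset V$, then $c\in e(V)S_M$.
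\end{lem}

\begin{proof}
A non-zero $x\in V(\bar k)$ is nilpotent. By the graded Jacobson--Morozov theorem it lies in an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $h\in\m$ and $y\in\g_{-\chi}$. After conjugating by $M$, we may assume that $h$ comes from a cocharacter $\eta$ of $T$. Only finitely many $\eta$ occur. Write $V(j)$ and $\m(j)$ for the weight spaces of $\eta$. By $\mathfrak{sl}_2$-theory,
\begin{equation}\label{eq:sl2}
[\m(j-2),x]=V(j)\quad\text{for }j\ge1.
\end{equation}
For $j=2$ this says that the orbit of $x$ under the centralizer of $\eta$ in $M$ is open in $V(2)$. So $\eta$ determines the orbit $O$ of $x$, and we may take $x$ to be a $k$-point.

The stabilizer $H\subseteq M$ of $x$ is normalized by $\eta$ and lies in the parabolic subgroup defined by $\eta$ (see \cite[Chapter~3]{CM}). Hence $H=H_0\ltimes H_1$, where $H_0$ is the centralizer of $\eta$ in $H$ and $H_1$ is unipotent. By (E1), $\uh_M(O)=\uh_{H_0}(pt)$, and the normal bundle of $O$ corresponds to the $H_0$-module $V/[\m,x]$. We claim that its Euler class is pro-regular.

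Choose a cocharacter $\zeta$ of $Z_M$ with $a=\langle\chi,\zeta\rangle>0$, and put $\nu=a\eta-2\zeta$. It has weight $a(j-2)$ on $V(j)$. So it fixes $x$ and is a central cocharacter of $H_0$. By \eqref{eq:sl2} it has no zero weight on $V/[\m,x]$. If $F$ is Landweber regular, the claim follows by applying Proposition~\ref{prop:AB} to each weight space.

In the second case of (H) we have $V=\Hom(E_a,E_b)$. Here $E_b=\im x\oplus E'$, where $E'$ is the kernel of $h$ on $E_b$, and $V/[\m,x]=\Hom(\ker x,E')$. Take for $\nu$ a lift of the cocharacter which scales $E'$. It fixes $x$, is central in the centralizer of $\eta$ in $M$, and has weight $1$ on $V/[\m,x]$. So Proposition~\ref{prop:AB} applies again.

By the claim and Lemma~\ref{lem:strat}, applied to one orbit at a time, $\hh_M(V\setminus0)$ embeds in $\bigoplus_{O\ne0}\hh_M(O)$. We conclude by \eqref{eq:sphere}.
\end{proof}

\section{Equivariant cohomology of the products}\label{sec:prod}

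\paragraph{\it Orbits and slices.}
Let $\Sigma$ be the root system of $G$. Choose dominant cocharacters $\la$ and $\theta$ of $T$ whose non-negative weight spaces in $\g$ sum to the Lie algebras of $Q$ and $P$, respectively. Let $\QWP$ be the set of minimal representatives of $W_Q\backslash W/W_P$, and write $\widehat w$ for the representative of $w\in W$. The $G$-orbits in $X=G/Q\times G/P$ are the orbits $X_u$ of the points $z_u=(Q,uP)$ for $u\in\QWP$. We have $X_u\subseteq\overline{X_v}$ exactly when $u\le v$ in the Bruhat order.

Let $L_u$ be the common centralizer of $\la$ and $u\theta$. Denote its connected center by $Z_u$ and its Weyl group by $W_u$. It is a Levi factor of the stabilizer $Q\cap uPu^{-1}$ of $z_u$. By (E1),
\[
\hh_G(X_u)=S_u,\quad\text{where }S_u:=\hh_{L_u}(pt).
\]
Set
\[
\Sigma_u=\{\al\in\Sigma\mid\langle\al,\la\rangle>0,\ \langle\al,u\theta\rangle>0\},\qquad N_u=\bigoplus_{\al\in\Sigma_u}\g_{-\al}.
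\]
The $L_u$-module $N_u\simeq\g/(\mathfrak q+u\mathfrak pu^{-1})$ is the normal space to $X_u$ at $z_u$. Consider the $L_u$-equivariant map
\[
\sigma_u\colon N_u\to X,\qquad x\mapsto(Q,\exp(x)uP).
\]

\begin{lem}\label{lem:slice}
If $x\ne0$, then $\sigma_u(x)\in X_v$ for some $v>u$.
\end{lem}

\begin{proof}
The cocharacter $-\la$ contracts $N_u$ to $0$, so $v\ge u$. The differential of $\sigma_u$ at $0$ maps $N_u$ isomorphically onto the normal space. Hence $0$ is an isolated point of $\sigma_u^{-1}(X_u)$. This set is stable under $\la$, so it has no other points.
\end{proof}

\paragraph{\it Restriction to the orbits.}
Write $\res\colon\hh_G(X)\to\bigoplus_uS_u$, $a\mapsto(a_u)$, for the restriction map.

\begin{prop}\label{prop:res}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] The map $\uh_G(X)\to\bigoplus_u\uh_G(X_u)$ is pro-injective. In particular, $\res$ is injective.
\item[(ii)] Let $A\subseteq\bigoplus_uS_u$ be an additive subgroup containing the image of $\res$. Suppose that $c_u\in e(N_u)S_u$ whenever $c\in A$ and $c_v=0$ for all $v>u$. Then $A$ equals the image of $\res$.
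\end{itemize}
\end{prop}

\begin{proof}
Number the vertices $u_1,u_2,\ldots$ so that larger ones come first. Then $X^j=X_{u_1}\cup\ldots\cup X_{u_j}$ is open in $X$, and $X_{u_j}$ is closed in $X^j$. The classes $e(N_u)$ are pro-regular by Lemma~\ref{lem:coprime}. So Lemma~\ref{lem:strat} gives (i), and it shows that each map $\hh_G(X)\to\hh_G(X^j)$ is onto.

Suppose that $c\in A$ vanishes at $u_1,\ldots,u_{j-1}$. Then $c_{u_j}=e(N_{u_j})d$ for some $d$. Push $d$ forward to $X^j$ and extend the result to $a\in\hh_G(X)$. Now $c-\res(a)\in A$ vanishes at $u_1,\ldots,u_j$, and (ii) follows by induction.
\end{proof}

\paragraph{\it Integration.}
We need a form of the Atiyah--Bott--Berline--Vergne formula without denominators. Let $M$ be a Levi subgroup and $Y=G/P$. Denote by $\mathcal C(M,Y)$ the finite set of $M$-orbits of $T$-fixed points of $Y$. Each $C\in\mathcal C(M,Y)$ is a flag variety of $M$. The action of $\g$ gives an equivariant surjection from $C\times\g/\m$ onto the normal bundle of $C$. Let $K_C$ be its kernel.

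\begin{lem}\label{lem:int}
Assume {\rm(H)}. For every $a\in\hh_M(Y)$ we have
\[
e(\g/\m)\int_Ya=\sum_{C\in\mathcal C(M,Y)}\int_Ca|_C\cdot e(K_C).
\]
\end{lem}

\begin{proof}
After conjugating, we may assume that $M$ is the Levi factor of a standard parabolic subgroup $Q$. Then $\hh_M(Y)=\hh_G(G/Q\times Y)$ by (E1), and the $u$-component of $\res$ factors through the restriction to the orbit $MuP/P$. By Proposition~\ref{prop:res}(i), a class in $\hh_M(Y)$ is determined by its restrictions to the $C$. Hence
\[
\sum_C\iota_{C*}\,e(K_C)=e(\g/\m)\quad\text{in }\hh_M(Y),
\]
since both sides restrict to $e(\g/\m)$ on each $C$. Multiply by $a$ and integrate.
\end{proof}

\section{Extended double moment graphs}\label{sec:graph}

\paragraph{\it The graph and its sheaf.}
In our notation, the double moment graph $\QGP$ of \cite{DLZ} has vertex set $\QWP$ and has one edge $u\to v$ whenever $v=\widehat{s_\al u}$ for some $\al\in\Sigma_u$. One such $\al$ is chosen as the label of the edge.

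\begin{dfn}
The \emph{extended double moment graph} $\EG$ has vertex set $\QWP$. Its edges starting at $u$ are the $L_u$-orbits $O$ of non-zero $Z_u$-eigenvectors in $N_u$. The edge $O$ ends at the vertex $v$ with $\sigma_u(O)\subseteq X_v$.
\end{dfn}

Multiple edges are allowed. The graph is finite by Lemma~\ref{lem:detect}, and its edges go up in the Bruhat order by Lemma~\ref{lem:slice}. For $\al\in\Sigma_u$ the root subgroup of $\al$ lies in $Q\cap uPu^{-1}$. By the Bruhat decomposition of $SL_2$, the orbit of a non-zero vector of $\g_{-\al}$ is then an edge $u\to\widehat{s_\al u}$. Thus $\EG$ contains $\QGP$.

\begin{dfn}
The \emph{structure sheaf} $\EO$ has stalk $S_u$ at a vertex $u$ and stalk $\hh_{L_u}(O)$ at an edge $O\colon u\to v$. Its restriction maps are the pull-back $\rho_{u,O}$ along $O\to pt$ and the composite
\[
\rho_{v,O}\colon S_v=\hh_G(X_v)\to\hh_{L_u}(X_v)\xrightarrow{\sigma_u^*}\hh_{L_u}(O).
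\]
Its ring of global sections is
\[
\Gamma(\EO)=\Big\{(c_u)\in\bigoplus_uS_u\;\Big|\;\rho_{u,O}(c_u)=\rho_{v,O}(c_v)\text{ for all edges }O\colon u\to v\Big\}.
\]
\end{dfn}

\begin{ex}\label{ex:pgl}
Let $G=PGL_n$. The vertices are the matrices $(a_{ij})$ of non-negative integers whose row and column sums are the block sizes of $Q$ and $P$. We have
\[
L_u=\Big(\prod GL_{a_{ij}}\Big)/\Gm,\qquad N_u=\bigoplus_{i<i',\;j<j'}\Hom(k^{a_{ij}},k^{a_{i'j'}}).
\]
An edge is given by a summand of $N_u$ and a rank $r\ge1$. It subtracts $r$ from $a_{ij}$ and $a_{i'j'}$, and adds $r$ to $a_{ij'}$ and $a_{i'j}$. Let $b$ be the entrywise minimum of the two matrices. The stalk at this edge is $S_H$ for $H=(GL_r\times\prod GL_{b_{st}})/\Gm$. The two restriction maps come from the block embeddings which place $GL_r$ diagonally in the two blocks exceeding $b$. The edges of $\QGP$ are those with $r=1$.
\end{ex}

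\paragraph{\it Pencils.}
Call two roots of $\Sigma_u$ equivalent if their restrictions to $Z_u$ are proportional. An equivalence class $\ell$ will be called a \emph{pencil} at $u$. Put $N_\ell=\bigoplus_{\al\in\ell}\g_{-\al}$. Let $G_\ell$ be the centralizer of the codimension one subtorus of $Z_u$ on which $\ell$ vanishes. Since $\la$ and $u\theta$ are cocharacters of $Z_u$, we have
\[
\g_\ell/\mathfrak l_u\simeq N_\ell\oplus N_\ell^\vee\quad\text{and}\quad G_\ell\cap Q=G_\ell\cap uPu^{-1}=:P_\ell.
\]
Consider the $L_u$-stable subvariety $Y_\ell=\{Q\}\times G_\ell uP/P\simeq G_\ell/P_\ell$ of $X$. Each $C\in\mathcal C(L_u,Y_\ell)$ lies in a single orbit $X_{v(C)}$, and it carries the bundle $K_C$ formed with respect to $G_\ell$. The \emph{congruence of the pencil $\ell$} is the following condition on $c\in\bigoplus_vS_v$:
\begin{equation}\label{eq:pencil}
\sum_{C\in\mathcal C(L_u,Y_\ell)}\int_Cc_{v(C)}|_C\cdot e(K_C)\;\in\;e(\g_\ell/\mathfrak l_u)\,S_u.
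\end{equation}

\begin{ex}
Write $x_\al\in S_T$ for the first Chern class of $\al$. If $L_u=T$, then $\ell=\{\al\}$ and $Y_\ell=\mathbb P^1$. Condition \eqref{eq:pencil} becomes $x_\al c_u+x_{-\al}c_v|_C\in x_\al x_{-\al}S_T$, where $C$ is the second fixed point. This is the usual condition $c_u\equiv c_v|_C$ modulo $x_\al$.
\end{ex}

\begin{lem}\label{lem:pencil}
We have $v(C)>u$ for every $C\in\mathcal C(L_u,Y_\ell)$ other than $\{z_u\}$.
\end{lem}

\begin{proof}
The diagonal action of $P_\ell$ preserves $Y_\ell$. It fixes $z_u$, and $z_u$ lies in the closure of every $P_\ell$-orbit in $Y_\ell$. So every other $P_\ell$-orbit meets the open neighbourhood $\sigma_u(N_\ell)$ of $z_u$ in a point different from $z_u$. Now apply Lemma~\ref{lem:slice}.
\end{proof}

\paragraph{\it Reduced Levi subgroups.}
Call a Levi subgroup $M\subseteq L_u$ \emph{reduced} if no two distinct weights of $Z_M$ on $N_u$ are proportional. For instance, $T$ is reduced. A parabolic subgroup $P_M\subseteq L_u$ with Levi factor $M$ gives a push-forward
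\[
\pi_{M*}\colon S_M=\hh_{L_u}(L_u/P_M)\to S_u.
\]

\begin{dfn}
The triple $(G,P,Q)$ is \emph{$\hh$-reduced} if, for every $u$, the images of the maps $\pi_{M*}$ with $M$ reduced generate the unit ideal of $S_u$.
\end{dfn}

\begin{prop}\label{prop:reduced}
The triple $(G,P,Q)$ is $\hh$-reduced in each of the following cases:
\begin{itemize}
\item[(a)] all simple factors of $G$ are of type $A$;
\item[(b)] $G$ is $Sp_{2n}$, $SO_n$, $Spin_n$ or $G_2$;
\item[(c)] one of $P$, $Q$ is a Borel subgroup or has abelian unipotent radical;
\item[(d)] $G$ is almost simple and $2$ is invertible in $R$.
\end{itemize}
\end{prop}

\begin{proof}
There is nothing to prove at $u$ if $L_u$ itself is reduced. This is so if $L_u=G$, in case (a), and in case (c). Indeed, if the radical of $Q$, say, is abelian, we may choose $\la$ to be constant on its roots, and then proportional weights on $N_u$ are equal.

In general, let $J\subseteq R$ be the image of the ideal in question under the forgetful map $S_u\to R$. The kernel of $\hh(U_i/L_u)\to R$ is nilpotent, so it suffices to show that $J=R$. For reduced $M$, the ideal $J$ contains the degree of every zero-cycle on $L_u/P_M$ which is a polynomial in Chern classes of homogeneous bundles. In particular, $J$ contains the Euler characteristic $[W_u:W_M]$. Taking $M=T$, we see that it also contains the torsion index of $L_u$.

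(b) The Levi subgroups of $Sp_{2n}$ and the proper Levi subgroups of $G_2$ have torsion index $1$. For $SO_n$ and $Spin_n$, the group $L_u$ is the preimage of some $\prod GL_{n_i}\times SO_m$. Let $M$ be the preimage of $\prod\Gm^{n_i}\times SO_m$. The $M$-roots are among the $\pm\epsilon_i\pm\epsilon_j$ ($i\ne j$) and the $\pm\epsilon_i$, so $M$ is reduced. The variety $L_u/P_M$ is a product of varieties of complete flags. On it the class of a point is a monomial in Chern classes of tautological line bundles, up to sign. Hence $1\in J$.

(d) We may assume that $G$ is not of type $A$ and that $L_u\ne G$. By \cite{De}, an odd prime divides the torsion index of $L_u$ only in the following situations, and in each of them the prime is $3$.
\begin{itemize}
\item $G$ has type $E_7$ or $E_8$, and $L_u$ has type $E_6$, $E_6A_1$ or $E_7$. We take $M$ of type $E_6$. Then $[W_u:W_M]$ is $1$, $2$ or $56$.
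\item $G$ is adjoint of type $E_6$, and the derived group of $L_u$ is not simply connected. This means that $L_u$ contains the Levi subgroup $M$ with simple roots $\al_1,\al_3,\al_5,\al_6$ in Bourbaki's numbering. Then $[W_u:W_M]$ is $1$, $2$ or $20$.
\end{itemize}
For $E_7$ there is a single positive $M$-root. For $E_6$ and $E_8$, the positive $M$-roots have coordinates $(1,0)$, $(0,1)$, $(1,1)$, $(1,2)$, $(1,3)$, $(2,3)$ in the two remaining simple roots. So $M$ is reduced, and its index is prime to $3$. Thus $J$ always contains a power of $2$.
\end{proof}

\section{Global sections of structure sheaves}\label{sec:glob}

\begin{thm}\label{thm:main}
Let $G$ be a split reductive group over a field of characteristic $0$, and let $P$, $Q$ be any standard parabolic subgroups. Let $\hh=\Omega\otimes_\LL R$ be the theory of a formal group law $F$. Assume that $F$ is Landweber regular (for example, $\hh=\Omega$), or that $G$ has connected center and only simple factors of type $A$. Then the ring homomorphism
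\[
\res\colon\hh_G(G/Q\times G/P)\longrightarrow\bigoplus_{u\in\QWP}\hh_{L_u}(pt)
\]
is injective, and its image
\begin{itemize}
\item[(A)] consists of the tuples which satisfy \eqref{eq:pencil} for all vertices $u$ and all pencils $\ell$ at $u$;
\item[(B)] is contained in $\Gamma(\EO)$, and equals $\Gamma(\EO)$ if $(G,P,Q)$ is $\hh$-reduced, in particular in all cases of Proposition~\ref{prop:reduced}.
\end{itemize}
\end{thm}

\begin{proof}
Injectivity is Proposition~\ref{prop:res}(i). For the two descriptions we check the conditions of Proposition~\ref{prop:res}(ii).

(A) Let $a\in\hh_G(X)$. Applying Lemma~\ref{lem:int} to the group $G_\ell$, its Levi subgroup $L_u$ and the class $a|_{Y_\ell}$, we see that $\res(a)$ satisfies \eqref{eq:pencil}.

Now let $c$ satisfy all the congruences, and suppose that $c_v=0$ for all $v>u$. By Lemma~\ref{lem:pencil}, only $C=\{z_u\}$ contributes to the congruence of a pencil $\ell$ at $u$. For this orbit $K_C=N_\ell^\vee$, so
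\[
c_u\,e(N_\ell^\vee)\in e(N_\ell)\,e(N_\ell^\vee)\,S_u.
\]
By Lemma~\ref{lem:coprime} we may cancel $e(N_\ell^\vee)$. Distinct pencils span distinct lines in $Z_u^*\otimes\Q$. By the same lemma, $c_u$ is divisible by $\prod_\ell e(N_\ell)=e(N_u)$.

(B) Let $a\in\hh_G(X)$. By homotopy invariance, $\sigma_u^*(a)\in\hh_{L_u}(N_u)$ is the pull-back of $a_u$. Restricting to an edge $O\colon u\to v$ gives $\rho_{v,O}(a_v)=\rho_{u,O}(a_u)$. Hence $\res(a)$ is a global section.

Now let $c$ be a global section with $c_v=0$ for all $v>u$. Then $c_u$ vanishes in $\hh_{L_u}(O)$ for every edge $O$ starting at $u$. Let $M\subseteq L_u$ be reduced, and let $c'$ be the image of $c_u$ in $S_M$. Since $Z_u\subseteq Z_M$, each weight space of $Z_M$ in $N_u$ is a full space $\g_\chi$ and lies in a weight space of $Z_u$. So each non-zero $M$-orbit in $\g_\chi$ is contained in an edge, and $c'$ vanishes on it. By Lemma~\ref{lem:detect}, $e(\g_\chi)$ divides $c'$. These weights $\chi$ are pairwise non-proportional, so $c'=e(N_u)d$ for some $d\in S_M$ by Lemma~\ref{lem:coprime}. For every $\xi\in S_M$ the projection formula gives
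\[
\pi_{M*}(\xi)\,c_u=\pi_{M*}(\xi c')=e(N_u)\,\pi_{M*}(\xi d).
\]
If the triple is $\hh$-reduced, the elements $\pi_{M*}(\xi)$ generate the unit ideal, and therefore $c_u\in e(N_u)S_u$.
\end{proof}

\begin{cor}\label{cor:base}
Let $G$ and $F$ be arbitrary. Let $A\subseteq\bigoplus_u\Omega_{L_u}(pt)$ be the ring defined by the congruences \eqref{eq:pencil} for $\Omega$, and let $A_i$ be its image in $\bigoplus_u\Omega(U_i/L_u)$. Then
\[
\hh_G(G/Q\times G/P)\simeq\varprojlim_i\,(A_i\otimes_\LL R).
\]
\end{cor}

\begin{proof}
We have $A=\Omega_G(X)$, and this ring maps onto $\Omega(X^{(i)})$. So $A_i$ is the image of $\Omega(X^{(i)})$. By Proposition~\ref{prop:res}(i), the surjections $\Omega(X^{(i)})\to A_i$ form an isomorphism of pro-objects. It remains one after tensoring with $R$.
\end{proof}

\paragraph{\it Two counterexamples.}
Recall that $\CH(B\mu_2^r)/2$ is the polynomial ring over $\FF_2$ on the Chern classes of $r$ basic characters.

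\begin{ex}[The new edges are needed]\label{ex:pgl4}
Let $G=PGL_4$, let $G/P=G/Q$ be the Grassmannian of planes, and let $\hh$ be $\CH$ or $\Omega$. By Example~\ref{ex:pgl}, $\QGP$ is a path $u_0\to u_1\to u_2$ with $L_{u_1}=T$. The extended graph has one more edge $u_0\to u_2$, with stalk $S_{PGL_2}$.

Let $\mathcal S$ be the tautological plane bundle on the first factor, and let $a=c_3(\mathfrak{sl}(\mathcal S))\in\hh_G(X)$. A zero weight forces $a_{u_1}=0$. Suppose that the image of $\res$ were the group of global sections of a sheaf of abelian groups on the path, with stalks $S_u$ at the vertices. Then $(a_{u_0},0,0)$ would lie in the image too. But $a_{u_0}$ restricts to $c_3(\mathfrak{sl}_2)$ on the new edge. This class is non-zero, because $\mathfrak{sl}_2$ is the sum of the three non-trivial characters of $\mu_2^2\subset PGL_2$. This contradicts Theorem~\ref{thm:main}(B).

The non-zero class $a$ vanishes at all $T$-fixed points of $X$, so it is invisible in the ring described in \cite{DLZ}.
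\end{ex}

\begin{ex}[A hypothesis on $F$ is needed]\label{ex:spin}
Let $G=Spin_{11}$ and $\hh=\CH$. Let $P=Q$ have as Levi factor the preimage $L$ of $\Gm^2\times SO_7$. The root $\gamma=\epsilon_1+\epsilon_2$ is a character of $L$, and we also write $\gamma$ for its Chern class. Let $V$ be the $8$-dimensional $L$-submodule of the spin representation with weights $\frac12(\epsilon_1+\epsilon_2\pm\epsilon_3\pm\epsilon_4\pm\epsilon_5)$. Comparing weights, we get $V\simeq V^\vee\otimes\gamma$. Comparing top Chern classes, we get
\[
\gamma\cdot y=0\ \text{ in }\CH_L(pt),\quad\text{where}\quad y=\sum_{j=0}^7(-1)^jc_j(V)\gamma^{7-j}.
\]
On $\mu_2^3\subset G_2\subset Spin_7\subset L$ the character $\gamma$ is trivial, and $V$ becomes the octonion algebra, which is the sum of all eight characters. So $y$ restricts to the product of the seven non-zero linear forms over $\FF_2$. Hence $y\ne0$.

The closed orbit $X_1$ is the diagonal. Let $a\in\CH_G(X)$ be the push-forward of $y$ from it. It is non-zero, since its push-forward to either factor is $y$. It vanishes on all the other orbits. Its restriction to $X_1$ is $e(N_1)y=0$, because $\gamma$ divides $e(N_1)$. Thus $\res$ is not injective.
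\end{ex}

\paragraph{\it Weyl group invariants.}
We return to the rings of \cite[\S6]{DLZ}. Put $S=S_T$. The ring $\QAP$ consists of the tuples $(c_u)\in\bigoplus_uS^{W_u}$ such that
\[
c_u-w(c_v)\in x_\al S\quad\text{whenever}\quad s_\al u\in wvW_P,\ \ w\in W_Q.
\]
The ring $\Gamma(\QOP)$ is defined by imposing this only for the chosen label $\al$ of each edge $u\to v$. By \cite[Corollary~4.13]{DLZ}, the graph $\QGP$ is closed if and only if, for each edge $u\to v$, the roots $\al\in\Sigma_u$ with $\widehat{s_\al u}=v$ form a single $W_u$-orbit.

\begin{prop}\label{prop:closed}
Suppose that $R\ne0$ and that $x_\gamma$ is a non-zero-divisor on $S$ and on $S/x_\be S$ for all roots $\gamma\ne\pm\be$. Then, for any choice of labels, $\QAP=\Gamma(\QOP)$ if and only if $\QGP$ is closed.
\end{prop}

\begin{proof}
The ``if'' part is in \cite[Theorem~6.8]{DLZ}. Suppose that $\be\in\Sigma_u$ gives an edge $u\to v$ but is not $W_u$-conjugate to its label. Put $\Psi=\pm W_u\be$, so that $\widehat{s_\gamma u}=v$ for all $\gamma\in\Psi$. Define $c$ by $c_u=\prod_{\gamma\in\Sigma\setminus\Psi}x_\gamma$ and by zero at the other vertices.

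An edge starting at $u$ with label $\al$ requires that $x_\al$ divide $c_u$. This holds, since $\al\notin\Psi$ by the choice of $\be$. An edge $v'\to u$ with label $\al$, where $s_\al v'\in wuW_P$, requires that $x_\gamma$ divide $c_u$ for $\gamma=w^{-1}\al$. This also holds, since $\widehat{s_\gamma u}=v'\ne v$. So $c\in\Gamma(\QOP)$.

On the other hand, $c_u$ is a non-zero-divisor in the non-zero ring $S/x_\be S$. Hence $x_\be$ does not divide $c_u$, and $c\notin\QAP$.
\end{proof}

\begin{rem}
The hypothesis on the $x_\gamma$ holds under (H), by Lemma~\ref{lem:coprime}, and under the assumptions of \cite[Lemma~2.7]{CZZ1}. Some such hypothesis is already needed to identify $\QAP$ with $\hh_T(X)^W$. For $Sp_4$, Borel subgroups and Chow rings, half the class of a point of $G/B$ satisfies all the congruences \cite[Remark~2.6]{Ka}.
\end{rem}

\section{Correspondence product and equivariant motives}\label{sec:mot}

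In the category $\mathfrak M_G$ of \cite[\S7]{DLZ}, the morphisms between the motives of $G/Q$ and $G/P$ form the group $\hh_G(G/Q\times G/P)$. The composite of $a\in\hh_G(G/Q\times G/P)$ and $b\in\hh_G(G/P\times G/P')$ is $b\circ a=pr_{13*}(pr_{12}^*a\cdot pr_{23}^*b)$.

\begin{prop}\label{prop:corr}
Assume {\rm(H)}. Let $w\in{}^QW^{P'}$ and $M=L_w$. Then $(b\circ a)_w$ is the unique element of $S_M$ such that
\[
e(\g/\m)\,(b\circ a)_w=\sum_{C\in\mathcal C(M,G/P)}\int_Ca|_{\{Q\}\times C}\cdot b|_{C\times\{wP'\}}\cdot e(K_C).
\]
Each summand depends on a single component of $\res(a)$ and a single component of $\res(b)$.
\end{prop}

\begin{proof}
By base change, $(b\circ a)_w$ is the integral over $G/P$ of the product of the restrictions of $a$ to $\{Q\}\times G/P$ and of $b$ to $G/P\times\{wP'\}$. The formula follows from Lemma~\ref{lem:int}, and uniqueness follows from Lemma~\ref{lem:coprime}. Each of $\{Q\}\times C$ and $C\times\{wP'\}$ is an $M$-orbit, so it lies in a single $G$-orbit.
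\end{proof}

Together with Theorem~\ref{thm:main}(B) this gives the following.

\begin{cor}\label{cor:mot}
Let $G=PGL_n$ and let $F$ be arbitrary. Alternatively, let $F$ be Landweber regular and let $G$ be as in case {\rm(a)}, {\rm(b)} or {\rm(d)} of Proposition~\ref{prop:reduced}. Then
\[
\End_{\mathfrak M_G}\Big(\Big[\coprod_PG/P\Big]\Big)\simeq\bigoplus_{P,Q}\Gamma(\EO),
\]
with the product given by Proposition~\ref{prop:corr}.
\end{cor}

\section{Appendix (tameness)}

We prove Proposition~\ref{prop:tame} by constructing a \emph{finite} filtration of Landweber type on modules which need not be finitely generated. For such filtrations on finitely presented submodules of algebraic cobordism, see Sechin \cite{Se}.

Fix a prime $p$ and put $\Lambda=\LL_{(p)}$, graded in non-positive degrees. The Landweber--Novikov operations $s_E$ act on algebraic cobordism \cite[Example~4.1.25]{LM}. They satisfy the Cartan formula, $s_0$ is the identity, and the other $s_E$ raise the degree. An element killed by all $s_E$ with $E\ne0$ is called primitive. We use two known results.
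\begin{itemize}
\item (Landweber \cite{La}.) The ideals $I_n$ are stable under the operations. The primitive elements of $\Lambda/I_n$ form the ring $\Z_{(p)}$ for $n=0$ and the ring $\FF_p[v_n]$ for $n\ge1$.
\item (Vishik \cite[Theorem~4.3]{Vi}.) For a smooth quasi-projective variety $B$, the graded $\LL$-module $\Omega^*(B)$ has a free presentation with generators in non-negative degrees and relations in positive degrees.
\end{itemize}

Fix $D\ge0$, and let $\Lambda'\subset\Lambda$ be the subring generated by the elements of degree at least $-D$. It is stable under the operations. Let $n_0$ be the least integer with $p^{n_0}-1>D$. Then $\Lambda'$ is a polynomial ring over $\Z_{(p)}$ with $v_1,\ldots,v_{n_0-1}$ among the variables, and $\Lambda$ is a polynomial ring over $\Lambda'$ with $v_{n_0}$ among the variables. In particular, the primitive elements of $\Lambda'/I_{n_0}$ are the constants.

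Consider the abelian category of graded $\Lambda'$-modules with operators $s_E$ as above. For $0\le n\le n_0$, a \emph{block of height $n$} is a direct sum of copies of a single shift of $\Lambda'/I_n$, where the sum must be finite if $n=0$. We write it as $V\otimes\Lambda'/I_n$, with $V$ free over $\Z_{(p)}$ or $\FF_p$. A module is \emph{filtered} if it has a finite filtration whose quotients are blocks. Extensions of filtered modules are filtered.

\begin{lem}\label{lem:abelian}
The kernel and the cokernel of a morphism of filtered modules are filtered.
\end{lem}

\begin{proof}
Call a morphism \emph{good} if its kernel and cokernel are filtered. Call a module $M$ \emph{good} if every morphism from a filtered module to $M$ is good. We first note the following.
\begin{itemize}
\item[($*$)] Let $f\colon N\to M$ be a morphism, and let $M_1\subseteq M$ be a good submodule. If the composite $f_2\colon N\to M/M_1$ is good, then so is $f$.
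\end{itemize}
Indeed, the induced map $f_1\colon\ker f_2\to M_1$ is good. We have $\ker f=\ker f_1$, and $\coker f$ is an extension of $\coker f_2$ by $\coker f_1$.

By ($*$), extensions of good modules are good. So it suffices to show that blocks are good. We use descending induction on the height $n$.

First consider a non-zero morphism of blocks $g\colon V'\otimes\Lambda'/I_l\to V\otimes\Lambda'/I_n$. Then $l\le n$. Since $V'$ consists of primitive elements, $g=\phi\otimes v_n^r$ for some $\phi\colon V'\to V$, with $r=0$ if $n=0$ or $n=n_0$. The kernel of $g$ is an extension of $\ker(\phi\otimes\mathrm{id}_{\Lambda'/I_n})$, which is a block, by $V'\otimes I_n/I_l$. The latter is filtered by the blocks $V'\otimes I_{j+1}/I_j$, as $I_{j+1}/I_j$ is a shift of $\Lambda'/I_j$. So $\ker g$ is filtered.

Next, $\coker g$ has a submodule $M_1$ which is filtered by blocks of height $n+1$, and whose quotient is a block of height $n$. For $n=0$ take $M_1=(\coker\phi)_{\rm tors}\otimes\Lambda'$. For $n\ge1$ take $M_1=\phi(V')\otimes\Lambda'/(I_n,v_n^r)$, which is zero if $n=n_0$. By induction $M_1$ is good.

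Now let $f\colon N\to M$ be a morphism from a filtered module to any block of height $n$. We show that $f$ is good by induction on the length of a filtration of $N$. Let $N_1\subseteq N$ be the first block, and put $g=f|_{N_1}$. Consider $\bar f\colon N/N_1\to\coker g$. By the previous paragraph (with $M_1=0$ if $g=0$), the induction hypothesis and ($*$), the morphism $\bar f$ is good. Finally, $\coker f=\coker\bar f$, and $\ker f$ is an extension of $\ker\bar f$ by $\ker g$.
\end{proof}

Call a $\Z_{(p)}$-module \emph{small} if some non-zero integer multiple of it is finitely generated. Small modules are closed under submodules, quotients and extensions. A small module has bounded torsion and is finitely generated modulo torsion. So it has a finite filtration whose quotients are $\FF_p$-vector spaces or finitely generated free modules.

\begin{lem}\label{lem:small}
Let $Y$ be an $H$-stable open subset of a representation of $H$. Then each $\Omega^j(Y^{(i)})_{(p)}$ is small.
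\end{lem}

\begin{proof}
Write $Y^{(i)}=E/H$, where $E=Y\times U_i$ is open in a representation. Over a finite extension $k'$ of $k$, the identity component of $H$ has a Borel subgroup $B'$ with a split maximal torus $T'$. The map $f\colon E_{k'}/B'\to E/H$ is smooth and projective, and its fibres have Euler characteristic $N>0$. If $T_f$ is its relative tangent bundle, then $f_*(e(T_f)f^*z)=Nz$ for all $z\in\CH(E/H)$. The ring $\CH(E_{k'}/B')=\CH(E_{k'}/T')$ is generated by Chern classes of characters, so it is a finitely generated group. Hence $\CH(E/H)_{(p)}$ is small.

Since $\CH=\Omega/\LL^{<0}\Omega$ and $\Omega^j$ vanishes above the dimension, the lemma follows by descending induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Let $A=\hh(Y^{(i)})$ and $m\ne0$. The class of modules on which $[m](t)$ is pro-injective is closed under submodules and extensions. It contains $A[1/m]$, and $A$ embeds in $A[1/m]\oplus\bigoplus_{p\mid m}A_{(p)}$. So it suffices to treat $A_{(p)}$ for a fixed prime $p$.

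Take $n$ as in Definition~\ref{dfn:reg}, and put $M=\Omega^*(Y^{(i)})\otimes_\LL\Lambda/I_n$. The operations act on $M$. Its graded components are small by Lemma~\ref{lem:small}, and they vanish above $d=\dim Y^{(i)}$. By Vishik's theorem there is $b\le0$ such that $M$ has a free presentation $F_1\to F_0\to M$ over $\Lambda$ with both $F_j$ generated in degrees at least $b$.

Let $K$ be the kernel of the surjection $M^{\ge b}\otimes\Lambda\to M$, where the tensor product is over $\Z_{(p)}$. Lift $F_0\to M$ to $M^{\ge b}\otimes\Lambda$. This induces a map $F_1\to K$ whose cokernel is isomorphic to that of $F_0\to M^{\ge b}\otimes\Lambda$. So $K$ is generated in degrees at least $b$, and
\[
M=\coker\big(K^{\ge b}\otimes\Lambda\to M^{\ge b}\otimes\Lambda\big).
\]
Take $D=d-b$. For degree reasons $K^{\ge b}\subseteq M^{\ge b}\otimes\Lambda'$. Hence the displayed map is obtained by extension of scalars from $K^{\ge b}\otimes\Lambda'\to M^{\ge b}\otimes\Lambda'$. This map commutes with the operations, which act on the tensor products by the Cartan formula. Both modules are filtered: filter the first factor by degree, and use that its components are small. By Lemma~\ref{lem:abelian} the cokernel is filtered.

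Since $\Lambda$ is free over $\Lambda'$, the module $M$ has a finite filtration whose quotients are free modules over rings $\Lambda/I_l$. As $I_nM=0$, we have $l\ge n$ for every non-zero quotient. By Landweber regularity and the Koszul complex of $v_n,\ldots,v_{l-1}$,
\[
\mathrm{Tor}_1^{\Lambda/I_n}(\Lambda/I_l,R_{(p)})=0.
\]
Therefore $A_{(p)}=M\otimes_{\Lambda/I_n}R_{(p)}$ has a finite filtration whose quotients are free modules over rings $R_{(p)}/I_lR_{(p)}$ with $l\ge n$. Modulo $I_l$, the lowest coefficient of the universal $m$-series is a unit of $\Z_{(p)}$ times a power of $v_l$. It acts injectively on such a free module, so $[m](t)$ is pro-injective there. Hence it is pro-injective for $A_{(p)}$.
\end{proof}

\end{document}
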